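\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}

\title{The Price of Visible Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A visibly fair mechanism meets distributional constraints by limiting the comparisons that participants may report, so that priority violations go unexpressed. We determine how many violations must be hidden in this way. For every sequentially solvent system of caps and every preference profile, a lottery over visibly fair, strategy-proof mechanisms keeps the expected share of participant--position pairs with a justified but unmet claim below $(1+o(1))/(e\ln\nu)$, where $\nu$ measures the thickness of the market. No choice of message spaces and outcome rule gives a better guarantee, even in the leading constant. The optimal design draws each participant's zones at random instead of deriving them from the constraints. It accommodates within-state quotas, under which the existing design cannot use preferences at all. The logarithm is due to strategy-proofness. Simpler constraints admit polynomial rates, and we identify the best exponent for each VC dimension.

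\bigskip
\noindent\textbf{Keywords:} Matching Theory, Market Design, Distributional Constraints, Message Spaces

\noindent\textbf{JEL:} C78, D47, D82
\end{abstract}

\section{Introduction}

Civil services, universities and armed forces often fill positions from a merit list while also pursuing goals about who serves where. The two aims conflict. If a candidate reports that she prefers a position that is left vacant, or given to someone ranked below her, she has grounds for a complaint, whatever policy goal the decision served.

\citet{BCK}, henceforth BCK, observe that institutions often avoid such complaints through the design of the application form. Officers in the Indian Administrative Service (IAS), for instance, rank states within geographic zones and rank the zones, but never submit a single national list. BCK call a mechanism \emph{visibly fair} if its outcomes respect priority according to the comparisons that the form elicits. For a broad class of caps they construct a visibly fair and strategy-proof mechanism, the Modular Priority Mechanism, in which an officer compares two states only if the same caps apply to both. They also prove that constrained efficiency is sometimes out of reach, and conclude that the central design question is which comparisons can safely be elicited.

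Two cases show how much depends on the answer.

\medskip
\noindent\textbf{Case 1.} A cap limits how many officers may serve in their home region. The Modular Priority Mechanism never compares home with away, so the designer chooses an officer's region for her. Even the top-ranked officer can be sent to the region she likes least.

\medskip
\noindent\textbf{Case 2.} Every state limits the number of officers of each type, as under many affirmative action policies. No two states are then subject to the same caps, nothing is elicited, and the allocation ignores preferences. BCK conclude that visible fairness is poorly suited to such quotas.

\medskip
Are these losses inherent in visible fairness, or do they come from one way of designing the form? We answer by \emph{optimizing over all message spaces and all outcome rules}. We measure the loss by counting \textbf{hidden claims}. These are the states that an officer prefers to her assignment and could have received without breaking a constraint or moving anyone ranked above her. Constrained serial dictatorship leaves no such claims, but it need not be visibly fair.

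\subsection*{Summary of Results}

There are four groups of results. Throughout, $n$ is the number of officers and $m$ the number of states.

First, we introduce \emph{Sampled Zone Mechanisms}, which give each officer her own randomly drawn zones. For every draw they are visibly fair, are strategy-proof, and respect the constraints at all message profiles. Theorem~\ref{thm:upper} shows that an officer who is sure to have $d$ admissible states has at most $(1+o(1))\,m/(e\ln d)$ hidden claims in expectation. This holds for arbitrary constraints and arbitrary preferences.

Second, we prove that this guarantee cannot be improved (Theorem~\ref{thm:lower}). The lower bound covers all partial-order message spaces and all outcome rules, including rules under which an officer's report affects those ranked above her. The two bounds give our main result, Theorem~\ref{thm:price}. On the whole class of constraints studied by BCK, the smallest share of hidden claims that can be guaranteed is
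\[
\frac{1+o(1)}{e\ln\nu},\qquad\text{where}\quad
\nu=\frac{n}{(\text{number of types})\times(\text{largest capacity})}.
\]
The share therefore vanishes in thick markets, including those of Case~2. In a standard large-market model with bounded utilities and all seats filled, average welfare converges to the first best (Corollary~\ref{cor:welfare}).

Third, we locate the source of the logarithm. Strategy-proofness forces any visibly fair mechanism to offer menus organized in zones (Proposition~\ref{prop:zones}). Without strategy-proofness, other forms achieve a polynomial rate (Proposition~\ref{prop:noSP}).

Fourth, we show that simple constraints cost much less (Theorem~\ref{thm:simple}). If the caps can block an officer in only $K$ ways, she has at most $Km/d$ hidden claims in expectation. In Case~1 this is at most four whenever half of the states are sure to be admissible. If the blocked sets have VC dimension $v$, the bound is of order $m\,d^{-1/(v+1)}$, and this exponent is optimal.

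\subsection*{Related Literature}

The closest work is BCK, from which we take the model, the notions of visible fairness and strategy-proofness, and the class of modular upper-bounds. Each draw of our mechanism is a partitioned priority mechanism in their sense. Their Theorem~6 shows that some loss can be unavoidable, and their simulations compare particular zonal mechanisms. To our knowledge, no earlier result gives a vanishing bound on the loss, or a quantitative lower bound that applies to all message spaces. Visible fairness has a precursor in the detectable priority reversals of \citet{GPS}, and implementation with restricted messages goes back to \citet{GL}.

Work on matching under distributional constraints usually takes complete preference reports as given. See \citet{KK} and \citet{Goto}, and for serial dictatorships under constraints, \citet{ASS} and \citet{RA}. \citet{WSKY} relax fairness and non-wastefulness by bounding the numbers of envious or objecting students. In their setting the difficulty comes from conflicting priorities. Here there is one priority order, and the difficulty comes from the limits on what can be asked.

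\citet{HMSS} and \citet{Peters} study how much preference information is needed to certify an optimal matching. They economize on the number of queries. For us a question is costly because its answer may create a claim that the designer cannot honor.

Several of our tools are standard. We describe strategy-proof rules by menus, as in \citet{Hammond}, and bound randomized mechanisms by averaging over preferences, as in \citet{Yao}. The use of a random sample to meet any given large set is familiar from \citet{HW}. Theorem~\ref{thm:simple} uses the packing bound of \citet{Haussler}. The model and the tier argument in Corollary~\ref{cor:welfare} follow \citet{CT}.

\bigskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:model} sets up the model. Section~\ref{sec:sampled} presents Sampled Zone Mechanisms, and Section~\ref{sec:price} proves their optimality. Section~\ref{sec:simple} treats simple constraints and returns to the IAS. Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{app:proofs}.

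\section{Model and Definitions}\label{sec:model}

\subsection{Mechanisms}

There are \textbf{officers} $I=\{1,\dots,n\}$, listed in decreasing order of priority, and a set $S$ of $m$ \textbf{states}. State $s$ has \textbf{capacity} $q_s\ge1$, and we write $\bar q=\max_s q_s$. Officer $i$ has a strict \textbf{preference} $\succ_i$ over $S$. An \textbf{allocation} $a$ gives each officer a state $a_i$ without exceeding any capacity. A state $s$ is \textbf{available} to $i$ at $a$ if fewer than $q_s$ officers $j<i$ are assigned to it.

Officer $i$ selects a message $\mu_i$ from a finite \textbf{message space} $M_i$. Each message expresses a strict partial order $\succ_{\mu_i}$ on $S$, and is \textbf{truthful} if this order is contained in $\succ_i$. Every preference must have a truthful message. A message space is \textbf{zonal} if $S$ is partitioned into \textbf{zones} and a message consists of an arbitrary complete ranking inside each zone, with no comparison between zones.

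A \textbf{mechanism} consists of message spaces together with a map $\psi$ from message profiles to allocations. A \textbf{constraint} is any nonempty set $F$ of allocations.

\begin{defi}
A mechanism is \textbf{valid} for $F$ if it has the following three properties.
\begin{enumerate}[i)]
\item \textbf{Visible fairness:} for all $\mu$ and $i$, no state $s$ available to $i$ at $\psi(\mu)$ satisfies $s\succ_{\mu_i}\psi_i(\mu)$.
\item \textbf{Strategy-proofness:} whatever the others report, each truthful message gives an officer a state that she weakly prefers to the result of any other message.
\item \textbf{Compliance:} $\psi(\mu)\in F$ for all $\mu$.
\end{enumerate}
A \textbf{randomized valid mechanism} is a lottery over valid mechanisms.
\end{defi}

Condition (i) restates the definition in BCK, since a state other than $a_i$ is available to $i$ exactly when it has a vacancy or holds an officer of lower priority. The lottery determines the message spaces as well as the outcome rule. It is independent of preferences, and its result is announced before anyone reports. All three properties thus hold for every draw.

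We evaluate mechanisms under truthful reporting. If an officer has several truthful messages, we fix any rule that selects one as a function of her own preference and the announced mechanism.

\subsection{Distributional Constraints}

A state $s$ is \textbf{admissible} for $i$ at $a\in F$ if some allocation in $F$ begins with $(a_1,\dots,a_{i-1},s)$. Let $U_i(a)$ be the set of these states. Admissible states are available, but available states need not be admissible. The \textbf{margin} of officer $i$ is
\[
d_i=\min_{a\in F}|U_i(a)|.
\]

The leading class of constraints is that of BCK. Each officer has a type $t_i$ in a finite set $T$. A \textbf{modular upper-bound system} is a collection of \textbf{caps} $(\Xi_h,S_h,k_h)$, each allowing at most $k_h$ officers with types in $\Xi_h\subseteq T$ to be placed in $S_h\subseteq S$. The system is \textbf{sequentially solvent} if every partial allocation that obeys the capacities and caps can be extended to any one unassigned officer while still obeying them. The constraint $F$ is the set of allocations that obey all caps. We call officers, states and such a system a \textbf{solvent market}, and define its \textbf{thickness} as
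\[
\nu=\frac{n}{|T|\,\bar q}.
\]
With equal capacities and equally numerous types, $\nu$ is the number of states needed to seat one type.

In a solvent market, the \textbf{blocked set} $B_i(a)$ is the union of the sets $S_h$ over all caps that cover type $t_i$ and are exhausted by officers $1,\dots,i-1$. By sequential solvency, $U_i(a)$ consists of the available states outside $B_i(a)$.

\subsection{Hidden Claims}

\begin{defi}
A \textbf{hidden claim} of officer $i$ at $a\in F$ is a state $s\in U_i(a)$ with $s\succ_i a_i$. We write $r_i$ for the number of her hidden claims. The \textbf{loss} of a randomized valid mechanism is
\[
\max_{(\succ_i)_{i\in I}}\ \frac1{nm}\sum_{i\in I}\E[r_i].
\]
\end{defi}

A hidden claim is a true instance of waste or justified envy that the constraint does not excuse. It is hidden because, under visible fairness, the officer's message did not express it.

Hidden claims also measure the departure from efficiency. All $r_i$ are zero exactly when each officer receives her best admissible state. This is the outcome of constrained serial dictatorship, which is Pareto efficient within $F$. In any Pareto improvement within $F$, the highest-ranked officer who moves obtains one of her hidden claims.

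\begin{example}[Within-state quotas]\label{ex:quota}
There are $m$ officers of one type and $m$ states with two seats each. Each state may take at most one of these officers. The Modular Priority Mechanism puts every state in a separate zone, so its outcome does not depend on preferences. Officer $i$ has $m-i+1$ admissible states. If preferences are uniformly random, she has $(m-i)/2$ hidden claims in expectation. The loss is therefore at least $(m-1)/(4m)$, even if the designer randomizes the order in which zones are used.
\end{example}

\section{Sampled Zone Mechanisms}\label{sec:sampled}

An officer can be allowed to choose from a zone as long as it contains no available state that the constraint forbids. The designer does not know in advance which states will be forbidden. However, the officer needs only \emph{one} usable zone, and the designer may select it after the earlier assignments are known. This suggests preparing many small zones. If they are drawn at random, the selected zone will also be a representative sample of the admissible states.

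\begin{defi}\label{def:szm}
A \textbf{Sampled Zone Mechanism} is specified by a \textbf{plan} and a \textbf{selection rule} for each officer $i$. A plan is a list of pairs $(L_j,G_j)$, where $L_j\ge1$ is a size, $G_j\subseteq S$ is a \textbf{guess}, and $\sum_jL_j<d_i$.

\smallskip
\noindent\textbf{Drawing the zones.} Independently for each officer, draw disjoint \textbf{pools} $P_j\subseteq S$ with $|P_j|=L_j$, uniformly at random. Her zones are the nonempty sets $P_j\setminus G_j$, together with a singleton for each remaining state. She reports in the corresponding zonal message space.

\smallskip
\noindent\textbf{Sequential assignment.} Process the officers by priority. Call a zone of officer $i$ \textbf{safe} if it contains an available state and all of its available states are admissible. The selection rule picks a safe zone as a function of her pools and the earlier assignments. She receives the available state in that zone that her message ranks highest.
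\end{defi}

The pools contain fewer than $d_i$ states, so some admissible state always lies outside them and forms a safe singleton. We call the first such state, in a fixed order, the \textbf{fallback}.

\begin{prop}\label{prop:valid}
For every constraint $F$, each draw of a Sampled Zone Mechanism is valid.
\end{prop}

Our general guarantee uses empty guesses and many pools of each size up to roughly $e\ln d_i$. The rule selects a largest pool that consists entirely of admissible states.

\begin{thm}\label{thm:upper}
There is a function $\varepsilon(d)=(1+o(1))/(e\ln d)$, as $d\to\infty$, with the following property. For every constraint $F$ there is a Sampled Zone Mechanism under which
\[
\E[r_i]\le\varepsilon(d_i)\,m
\]
for every officer $i$ and every preference profile.
\end{thm}

To see where the constant comes from, suppose that a fraction $u$ of the states is admissible. A pool of size $L$ is entirely admissible with probability about $u^L$. The designer has about $d$ tries, up to logarithmic factors, so the largest successful pool has size about $\ln d/\ln(1/u)$. The officer's favorite state in this pool is beaten by about $um/L$ admissible states. This equals $m\,u\ln(1/u)/\ln d$, which is largest at $u=1/e$.

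The constraint enters the design of the form only through $d_i$, and any lower bound on $d_i$ can be used in its place. The theorem covers floors and ratio constraints as well as caps. Randomization serves only to make the guarantee hold at every profile. Given any joint distribution of preferences, some single draw meets the resulting bound on $\sum_i r_i$ in expectation.

\section{The Price of Visible Fairness}\label{sec:price}

\subsection{Incentives Force Zones}

A lower bound must deal with message spaces that look nothing like zones. The next result reduces them to that case. Given the others' messages, the \textbf{menu} of officer $i$ is
\[
O_i(\mu_{-i})=\{\psi_i(\mu_i,\mu_{-i}):\mu_i\in M_i\}.
\]
Under strategy-proofness, a truthful officer receives her favorite state in her menu.

\begin{prop}\label{prop:zones}
Fix a visibly fair, strategy-proof mechanism and an officer $i$. There is a partition $Z_i$ of $S$ such that, for every $\mu_{-i}$,
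\begin{enumerate}[i)]
\item $O_i(\mu_{-i})$ is contained in a single zone $z\in Z_i$, and
\item each state in $z\setminus O_i(\mu_{-i})$ is unavailable to $i$ at $\psi(\mu_i,\mu_{-i})$ for some $\mu_i$.
\end{enumerate}
If every state that $i$ ever receives is always available to her, then each of her menus is exactly a zone of $Z_i$.
\end{prop}

The reason is transitivity. Strategy-proofness requires every message to identify the best state in every possible menu. When menus overlap, these comparisons link up and reveal preferences between states in different menus. Visible fairness then obliges the designer to honor them.

\subsection{The Main Result}

\begin{thm}\label{thm:lower}
For every sufficiently large integer $w$ there is a solvent market with $m=(1+o(1))w$ states, thickness at least $w/\ln^2w$, and all margins at least $w/3$, in which every randomized valid mechanism has loss at least
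\[
\frac{1-o(1)}{e\ln w}.
\]
The caps consist of within-state quotas and one eligibility restriction.
\end{thm}

In this market a group of senior officers wants a random set of states, which leaves a fraction $1/e$ for the juniors. A junior's zones are fixed before that set is known, so it almost always meets every zone with more than $\ln w$ states. A mechanism can still offer her such a zone if it displaces a senior when she picks a contested state. We show that doing so on any substantial scale gives the seniors too many hidden claims. Most juniors must therefore choose from small zones.

Theorem~\ref{thm:lower} shows that the function $\varepsilon$ in Theorem~\ref{thm:upper} is asymptotically optimal. To apply the latter theorem to all solvent markets, we need to know that margins are usually large. This turns out to be automatic.

\begin{lem}\label{lem:margin}
In a solvent market, for every $x>0$, at most $nx/\nu$ officers have $d_i<x$.
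\end{lem}

Define the \textbf{price of visible fairness} $p(\nu)$ as the supremum, over solvent markets of thickness at least $\nu$, of the infimum loss of a randomized valid mechanism.

\begin{thm}\label{thm:price}
As $\nu\to\infty$,
\[
p(\nu)=\frac{1+o(1)}{e\ln\nu}.
\]
Sampled Zone Mechanisms attain this bound.
\end{thm}

The upper bound places no restriction on the number of caps, on how they overlap, or on how preferences are correlated. In Example~\ref{ex:quota} we have $\nu=m/2$, so the loss falls from at least about $1/4$ to $O(1/\ln m)$.

\subsection{Welfare}

Hidden claims are an ordinal measure. With bounded utilities, the same mechanism also has a cardinal guarantee.

\begin{coro}\label{cor:welfare}
Consider solvent markets with $m\to\infty$ and $\nu\ge\gamma m$ for a fixed $\gamma>0$. Let officer $i$'s utility from $s$ be $c_s+\xi_{is}$, where the common values $c_s\in[0,1]$ are arbitrary and the $\xi_{is}$ are independent and uniform on $[0,1]$. Under the mechanism of Theorem~\ref{thm:upper},
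\[
\frac1n\sum_i\E[\xi_{i,a_i}]\longrightarrow1.
\]
Hence, if $\sum_sq_s=n$ or the common values are all equal, expected average utility is within $o(1)$ of the expected maximum over all allocations.
\end{coro}

The maximum here ignores both priorities and caps. For comparison, any mechanism that ignores preferences, such as the Modular Priority Mechanism in Case~2, yields an average idiosyncratic utility of $1/2$.

\subsection{Why Incentives Matter}

Concealment alone does not account for the logarithm.

\begin{prop}\label{prop:noSP}
For every constraint $F$ there is a lottery over visibly fair, compliant mechanisms in which each preference has a unique truthful message and, under truthful reporting at any preference profile,
\[
\E[r_i]=O\bigl(m\,d_i^{-1/4}\sqrt{\ln(d_i+1)}\bigr)\qquad\text{for every }i.
\]
\end{prop}

The form asks an officer to name her best few states in a pool \emph{without ordering them}. The designer learns that all of them are good and remains free to assign any one. An officer can gain by padding this list with states that she expects to be blocked, which is why such forms are not strategy-proof.

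\section{Simple Constraints}\label{sec:simple}

Within-state quotas can block an officer in exponentially many ways. Many policies are much simpler, and guesses allow the designer to exploit this. In a solvent market, let
\[
\mathcal B_i=\{B_i(a):a\in F\}.
\]
If $h$ caps cover the type of officer $i$, then $|\mathcal B_i|\le2^h$. The \textbf{VC dimension} of $\mathcal B_i$ is the largest size of a set $Y\subseteq S$ all of whose subsets have the form $Y\cap B$ with $B\in\mathcal B_i$.

\begin{thm}\label{thm:simple}
Let $v\ge1$ be an integer.
\begin{enumerate}[(a)]
\item Every solvent market has a Sampled Zone Mechanism with $\E[r_i]\le|\mathcal B_i|\,m/d_i$ for all officers and preference profiles.
\item If every $\mathcal B_i$ has VC dimension at most $v$, there is a Sampled Zone Mechanism with $\E[r_i]\le C\,m\,d_i^{-1/(v+1)}$ for all officers and preference profiles. The constant $C$ is absolute.
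\item The exponent in (b) is optimal. There are $c_v>0$ and solvent markets with $m\to\infty$, all margins at least $m/(2v+1)$, and all $\mathcal B_i$ of VC dimension at most $v$, with the following property. Under every randomized valid mechanism, some officer at some preference profile has $\E[r_i]\ge c_v\,m^{1-1/(v+1)}$.
\end{enumerate}
\end{thm}

Part (a) prepares one pool for each possible blocked set. Part (b) does so only for a small family of sets that approximates all the others.

\begin{example}[The Indian Administrative Service]
BCK propose three systems of caps for the IAS. Their homophily caps give each officer one cap, on her home region. Their cross-zone balance constraints give her five caps, and their home-proximity caps give her three nested ones. Under any sequentially solvent calibration, $|\mathcal B_i|$ is at most $2$, $32$ and $4$, respectively.

For homophily caps the design is easy to describe. Draw two pools of $\lfloor(d_i-1)/2\rfloor$ states, and remove the home region from the second. The officer ranks the states in each. She chooses from the first if her cap still has room at her turn, and from the second otherwise. If her pool has no vacancy, she receives the fallback. When $d_i\ge m/2$, she has at most four hidden claims in expectation, whatever her preference and however many states there are. If she is instead sent home regardless of her preference, every admissible state outside her home region can be a hidden claim.
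\end{example}

\section{Conclusion}\label{sec:conclusion}

Visible fairness has a price, but the price vanishes in thick markets, and we have found its exact asymptotic size. The optimal form does not group states by the caps that apply to them. It gives each officer many random samples of states and lets the designer decide later which sample to use. This works for overlapping caps and within-state quotas, and it preserves strategy-proofness and exact compliance.

The general rate is slow, and Theorem~\ref{thm:lower} shows that no design can avoid this. For markets of moderate size, Theorem~\ref{thm:simple}(a) is the more useful guarantee. Our mechanisms also give different forms to officers of the same type, which an institution may be unwilling to do. We leave open the price of requiring a common form, and the extension to priorities that differ across states.

\appendix
\section{Appendix: Proofs}\label{app:proofs}

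In each upper bound we fix the preference profile and an officer $i$, and condition on the pools of officers $1,\dots,i-1$. This determines her admissible set $U$ and, in a solvent market, her blocked set $B$. It leaves the distribution of her own pools unchanged. We write $d=d_i$, so that $d\le|U|\le m$.

For $P\subseteq S$, let $t(P)$ be the number of states in $U$ that she prefers to every state in $P\cap U$. In particular, $t(P)=|U|$ if $P\cap U=\varnothing$.

\begin{lem}\label{lem:sample}
If $P$ is a uniformly random $L$-element subset of a set $V\subseteq S$, then
\[
\E[t(P)]\le|U\setminus V|+\frac{|V|}{L+1}.
\]
\end{lem}

\begin{proof}
List $V$ with the states of $U\cap V$ first, in decreasing order of preference. Every state of $V$ counted by $t(P)$ precedes the first element of $P$. The elements of $P$ split the rest of the list into $L+1$ gaps of equal expected length.
\end{proof}

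\subsection{Proof of Proposition~\ref{prop:valid}}

\textit{Each draw of a Sampled Zone Mechanism is valid.}

\begin{proof}
Suppose that the assignments before $i$ agree with some member of $F$. Then at least $d_i$ states are admissible, so the fallback exists and a safe zone can be selected. The state assigned from a safe zone is admissible. By induction, the final allocation lies in $F$.

Officer $i$'s message compares her assignment only with states in the same zone, and she receives the highest available one. This gives visible fairness. Neither the selected zone nor the set of available states depends on her message. A truthful message therefore gives her the best state that she can obtain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\textit{Some Sampled Zone Mechanism satisfies $\E[r_i]\le(1+o(1))\,m/(e\ln d_i)$.}

\begin{proof}
For $d$ below a sufficiently large absolute constant, use no pools and set $\varepsilon(d)=1$. Otherwise let
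\[
\Lambda=\lceil e\ln d\rceil,\qquad
J=\Bigl\lfloor\frac d{2\Lambda^2}\Bigr\rfloor,\qquad
\lambda=\ln J-\ln(4\ln\ln d).
\]
Then $0<\lambda\le\ln d$ and $\lambda=\ln d-O(\ln\ln d)$. The plan has $J$ pools of each size $1,\dots,\Lambda$, all with empty guesses. Their total size is at most $J\Lambda^2\le d/2$. Among the pools contained in $U$, select the first of the largest size. If there is none, select the fallback.

Let $u=|U|/m$, and let $L$ be the largest integer in $\{0,\dots,\Lambda\}$ with $u^L\ge e^{-\lambda}$. If $L<\Lambda$, then $(L+1)\ln(1/u)>\lambda$, so
\[
\frac u{L+1}\le\frac{u\ln(1/u)}\lambda\le\frac1{e\lambda}.
\]
If $L=\Lambda$, then $u/(L+1)\le1/(e\ln d)\le1/(e\lambda)$ as well. If $L=0$, it follows that $r_i\le um\le m/(e\lambda)$, and we are done. Assume $L\ge1$.

Reveal the $J$ pools of size $L$ one state at a time. Before each draw, at most $J\Lambda\le|U|/(2\Lambda)$ states have been revealed. The next state therefore lies in $U$ with conditional probability at least $u(1-1/(2\Lambda))$. Given the preceding pools, each pool is contained in $U$ with probability at least
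\[
u^L\Bigl(1-\frac1{2\Lambda}\Bigr)^L\ge\frac{e^{-\lambda}}2.
\]
The probability that none of them is contained in $U$ is thus at most
\begin{equation}\label{eq:fail}
\exp(-Je^{-\lambda}/2)=\frac1{\ln^2d}.
\end{equation}

Permuting the states of $U$ preserves the distribution of the pools and does not change the index of the selected pool. Conditional on its size $L'$, the selected pool is therefore a uniformly random $L'$-element subset of $U$. By Lemma~\ref{lem:sample} with $V=U$, the officer then has at most $um/(L'+1)$ hidden claims in expectation. Outside the event in \eqref{eq:fail} we have $L'\ge L$. Hence
\[
\frac{\E[r_i]}m\le\frac1{e\lambda}+\frac1{\ln^2d}=:\varepsilon(d),
\]
and $\varepsilon(d)=(1+o(1))/(e\ln d)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zones}}

\textit{The menus of a visibly fair, strategy-proof mechanism are organized in zones.}

\begin{proof}
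Let $O=O_i(\mu_{-i})$ be any menu, let $\mu_i$ be any message, and put $x=\psi_i(\mu_i,\mu_{-i})$. The message is truthful for every linear extension of $\succ_{\mu_i}$. By strategy-proofness, $x$ is the best state of $O$ in each of these extensions. A finite partial order is the intersection of its linear extensions, so
\begin{equation}\label{eq:greatest}
x\succ_{\mu_i}y\qquad\text{for all }y\in O\setminus\{x\}.
\end{equation}

Form a graph on $S$ by joining two states when they belong to a common menu of $i$. Let $Z_i$ be its set of connected components. Part (i) is immediate.

For (ii), fix $\mu_{-i}$, with menu $O\subseteq z$, and let $s\in z\setminus O$. Take a shortest path $s=s_0,s_1,\dots,s_k$ from $s$ to $O$. Only $s_k$ lies in $O$. Consider a preference that begins $s_0\succ s_1\succ\dots\succ s_k$, and let $\mu_i$ be truthful for it.

For each $j\in\{1,\dots,k\}$, some menu contains both $s_{j-1}$ and $s_j$. This menu contains no $s_h$ with $h<j-1$, since otherwise the path could be shortened. Its best state is therefore $s_{j-1}$, and \eqref{eq:greatest} gives $s_{j-1}\succ_{\mu_i}s_j$. By transitivity, $s\succ_{\mu_i}s_k$. But $s_k$ is the best state of $O$, so $\psi_i(\mu_i,\mu_{-i})=s_k$. Visible fairness implies that $s$ is unavailable to $i$ at this outcome.

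Finally, any $s\in z\setminus O$ has a neighbor in the graph, so it belongs to some menu. If all states in menus are always available, (ii) shows that $z\setminus O$ is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\textit{In suitable solvent markets, every randomized valid mechanism has loss at least $(1-o(1))/(e\ln w)$.}

\begin{proof}
All asymptotic statements are for $w\to\infty$ and are uniform over mechanisms. Put
\[
\ell=\ln w,\quad L=\lceil\ell\rceil,\quad c=\lfloor w/e\rfloor,\quad b=w-c,\quad
k=\lceil\ell^{1/4}\rceil,\quad N=\lfloor w\ell^{-1/8}\rfloor.
\]

\noindent\textbf{The market.} There is a set $S_0$ of $w$ ordinary states and a set $R$ of $\lceil w/L\rceil$ reserve states. All capacities equal $L$. The $b$ highest-ranked officers are \emph{seniors}, of type $0$. They are followed by $N$ \emph{juniors} of each type $t=1,\dots,k$. The caps are
\[
(\{0,t\},\{s\},1)\quad\text{for }1\le t\le k,\ s\in S_0,
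\qquad\text{and}\qquad(\{1,\dots,k\},R,0).
\]
An ordinary state holds either a single senior or at most one junior of each type. Since $k<L$, it is never full.

The system is sequentially solvent. A senior can always be placed in $R$, which has at least $w$ seats that juniors cannot use. A junior is excluded from at most $b+N-1<w$ ordinary states. At her turn, every officer has at least $c-N\ge w/3$ admissible states. Moreover,
\[
m=(1+o(1))w,\qquad n=(1+o(1))kN=(1+o(1))w\ell^{1/8},
\]
and the thickness $n/((k+1)L)$ is at least $w/\ell^2$.

\medskip
\noindent\textbf{The preferences.} Draw a uniformly random $b$-element set $B\subseteq S_0$, and let $C=S_0\setminus B$. Every officer ranks $B$ first, then $C$, then $R$. Given $B$, the juniors order $C$ independently and uniformly at random. All other comparisons follow a fixed order of the states.

We show that every deterministic valid mechanism satisfies
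\begin{equation}\label{eq:goal}
\E\sum_ir_i\ge(1-o(1))\frac{nw}{e\ell}
\end{equation}
under this distribution. Averaging over draws gives the same bound for a randomized mechanism, which must then meet it at some preference profile. Dividing by $nm$ proves the theorem. Fix a deterministic valid mechanism. We may assume $\E\sum_ir_i\le nw/\ell$, since otherwise \eqref{eq:goal} holds.

\medskip
\noindent\textbf{Step 1: Few seniors are displaced.} Let $D$ be the number of seniors assigned outside $B$. Exactly $D$ states of $B$ hold no senior. Each of them is admissible for every senior, and so is a hidden claim of each of the $D$ displaced seniors. Thus $D^2\le\sum_ir_i$, and
\[
\E[D]\le\sqrt{nw/\ell}=O(w\ell^{-7/16})=o(N).
\]
A junior in $B$ must occupy one of these $D$ states. At most $kD$ juniors are therefore assigned to $B$.

\medskip
\noindent\textbf{Step 2: Most juniors choose from small zones.} Juniors receive only ordinary states, which are always available. By Proposition~\ref{prop:zones}, the menu of junior $j$ is a zone $z_j\subseteq S_0$ of a partition $Z_j$ that does not depend on preferences. The zone $z_j$ is determined by the other officers' messages.

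A fixed set $z\subseteq S_0$ is contained in $C$ with probability at most $(c/w)^{|z|}\le e^{-|z|}$. At most $w/L$ zones of $Z_j$ lie in $S_0$ and have size at least $L$. The probability that one of them is contained in $C$ is at most $(w/L)e^{-L}\le1/L$.

Let $E_j$ be the event that $z_j\subseteq C$ and $|z_j|<L$. If $z_j$ meets $B$, then $j$ is assigned to $B$, which she ranks first. By Step~1,
\begin{equation}\label{eq:small}
\sum_{j\text{ junior}}\Pr(E_j)\ge kN\Bigl(1-\frac1L\Bigr)-k\,\E[D]=(1-o(1))kN.
\end{equation}

\medskip
\noindent\textbf{Step 3: A small zone misses many good states.} Let $\tau=\lceil w\ell^{-15/16}\rceil$, and let $X_j$ be the number of states in $C$ that $j$ prefers to her assignment. Condition on $B$ and on the preferences of all other officers. This determines $z_j$ and whether $E_j$ occurs, while $j$'s order on $C$ remains uniform. Put $\beta=L/(c-\tau)$. On $E_j$, for $1\le x\le\tau$, the conditional probability that $X_j\ge x$ is
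\[
\prod_{h=0}^{x-1}\Bigl(1-\frac{|z_j|}{c-h}\Bigr)\ge(1-\beta)^x.
\]
We have $\beta=(1+o(1))e\ell/w\to0$ and $\beta\tau\to\infty$. Consequently,
\begin{equation}\label{eq:miss}
\E\bigl[\min\{X_j,\tau\}\bigr]\ge\Pr(E_j)\sum_{x=1}^\tau(1-\beta)^x
=\Pr(E_j)\,(1-o(1))\frac w{e\ell}.
\end{equation}

\medskip
\noindent\textbf{Step 4: Most missed states are hidden claims.} Fix a junior type $t$. Let $W_t$ be the set of states in $C$ that hold a senior or a junior of type $t$. Then $|W_t|\le D+N$, and every state in $C\setminus W_t$ is admissible for every junior of type $t$. If $Q_j$ denotes the $\tau$ best states in $C$ for such a junior $j$, then
\[
r_j\ge\min\{X_j,\tau\}-|Q_j\cap W_t|.
\]
The set $W_t$ may depend on the preferences in an arbitrary way, so we bound the last term simultaneously for all such sets.

For $s\in C$, let $Y_s$ count the juniors $j$ of type $t$ with $s\in Q_j$. Given $B$, this variable is binomial with mean $y=N\tau/c$, so $\E|Y_s-y|\le\sqrt y$. Summing over the juniors of type $t$,
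\[
\sum_j|Q_j\cap W_t|=\sum_{s\in W_t}Y_s\le y\,(D+N)+\sum_{s\in C}|Y_s-y|.
\]
The expectation of this sum, divided by $N$, is at most
\[
\frac{\tau(\E[D]+N)}c+\sqrt{\frac{c\tau}N}
=O(w\ell^{-17/16})+O(\sqrt w)=o(w/\ell).
\]
Together with \eqref{eq:small} and \eqref{eq:miss}, this gives
\[
\E\sum_{j\text{ junior}}r_j\ge(1-o(1))\frac{kNw}{e\ell}.
\]
Since $kN=(1-o(1))n$, inequality \eqref{eq:goal} follows.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:margin} and Theorem~\ref{thm:price}}

\textit{At most $nx/\nu$ officers have margin below $x$, and $p(\nu)=(1+o(1))/(e\ln\nu)$.}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Fix $a\in F$ and an officer $i$. Suppose that $h$ officers of type $t_i$, including $i$ herself, are ranked no higher than $i$. By sequential solvency, we can add all of them, one at a time, to $(a_1,\dots,a_{i-1})$.

Adding officers only shrinks the available set and enlarges the blocked set for this type. All $h$ officers are therefore placed in $U_i(a)$, and so $d_i\ge h/\bar q$. Thus $d_i<x$ requires $h<x\bar q$. This holds for at most $x\bar q$ officers of each type, and $|T|x\bar q=nx/\nu$.
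\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Take a solvent market of thickness at least $\nu$, and let $x=\nu/\ln^2\nu$. By Lemma~\ref{lem:margin}, at most a fraction $1/\ln^2\nu$ of the officers have margin below $x$. Each has at most $m$ hidden claims. The mechanism of Theorem~\ref{thm:upper} therefore has loss at most
\[
\frac1{\ln^2\nu}+\sup_{d\ge x}\varepsilon(d)=\frac{1+o(1)}{e\ln\nu}.
\]
For the reverse inequality, apply Theorem~\ref{thm:lower} with $w=\lceil\nu\ln^3\nu\rceil$. For large $\nu$ that market has thickness at least $\nu$, and $\ln w=(1+o(1))\ln\nu$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:welfare}}

\textit{Expected average idiosyncratic utility converges to one.}

\begin{proof}
Fix an integer $K\ge2$ and $\delta\in(0,1)$. Divide the states into $K$ tiers, within each of which common values differ by at most $1/K$. Call a tier \emph{rich} for $i$ if it contains at least $\delta m$ states admissible for her.

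Few officers are assigned to a tier that is not rich for them. To see this, fix a type and a tier. Admissible sets shrink along the officers of one type. Once the tier ceases to be rich, it can therefore receive at most $\delta m\bar q$ further officers of that type. Summing over types and tiers gives at most $K\delta mn/\nu\le K\delta n/\gamma$ officers. By Lemma~\ref{lem:margin}, at most $\delta n/\gamma$ officers have $d_i<\delta m$.

Consider an officer with $d_i\ge\delta m$. In the proof of Theorem~\ref{thm:upper} we have $u\ge\delta$, so
\[
L\ge\min\bigl\{\Lambda,\lfloor\lambda/\ln(1/\delta)\rfloor\bigr\}\longrightarrow\infty
\]
uniformly over such officers. With probability $1-o(1)$, she chooses from a uniformly random subset of $U$ of size at least $L$. This subset and $U$ are independent of her own shocks. Each rich tier makes up at least a fraction $\delta$ of $U$. Hence, with probability $1-o(1)$, her pool contains a state $s$ with $\xi_{is}\ge1-1/K$ in every rich tier.

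In that event, if she is assigned to a rich tier, comparison with this state gives $\xi_{i,a_i}\ge1-2/K$. It follows that
\[
\liminf\frac1n\sum_i\E[\xi_{i,a_i}]\ge1-\frac2K-\frac{(K+1)\delta}\gamma.
\]
Let $\delta\to0$ and then $K\to\infty$.

Under either condition in the last sentence of the corollary, $\sum_ic_{a_i}$ is the same for all allocations. Since every shock is at most one, that sentence follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:noSP}}

\textit{Without strategy-proofness, a polynomial rate is attainable.}

\begin{proof}
For bounded $d$, elicit nothing and assign any admissible state. For large $d$, let $L=\lfloor\sqrt{d/2}\rfloor$ and draw $L$ disjoint pools $P_1,\dots,P_L$ of size $L$ uniformly at random. A message names a $j$-element set $T_j\subseteq P_j$ for each $j$. It expresses that every state of $T_j$ is preferred to every state of $P_j\setminus T_j$, and nothing else. The truthful message is unique.

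At the officer's turn, find the first $T_j$ that meets $U$ and assign her its first admissible state in a fixed order. If there is none, assign an admissible state outside the pools, which exists because $L^2<d$. Her assignment is admissible and is maximal in her expressed order. The mechanism is therefore compliant and visibly fair.

Let $\eta=\sqrt{(\ln L)/L}$. If $|U|\le\eta m$, then $r_i\le\eta m$. Otherwise, let $A$ be the shortest initial segment of her preference that contains $\lceil\eta m\rceil$ admissible states. Let $A'$ be the initial segment of length $\min\{m,|A|+\lceil3\eta m\rceil\}$, and put
\[
j^*=\min\bigl\{L,\lceil(|A|/m+\eta)L\rceil\bigr\}.
\]
Consider three events:
\begin{enumerate}[(i)]
\item $P_{j^*}$ meets $A\cap U$;
\item $|P_{j^*}\cap A|\le j^*$;
\item $|P_j\cap A'|\ge j^*$ for every $j$.
\end{enumerate}
The first fails with probability at most $e^{-\eta L}$.

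For the others we use the inequality of \citet{Hoeffding} for sampling without replacement. The number of points of a fixed set in a uniform $L$-element sample exceeds its mean by $\eta L$ or more with probability at most $e^{-2\eta^2L}=L^{-2}$, and the same bound holds for the lower tail. Event (ii) is certain if $j^*=L$, and otherwise fails with probability at most $L^{-2}$. Event (iii) is certain if $A'=S$. Otherwise each count has mean at least $(|A|/m+3\eta)L\ge j^*+\eta L$, so (iii) fails with probability at most $1/L$.

When all three events occur, (i) and (ii) imply that $T_{j^*}$ meets $U$. She is thus assigned from some $T_j$ with $j\le j^*$, and (iii) gives $T_j\subseteq A'$. Since $A'$ contains at most $4\eta m+2$ admissible states,
\[
\E[r_i]\le4\eta m+2+O(m/L)=O\bigl(m\,d^{-1/4}\sqrt{\ln d}\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

\textit{Few blocked sets, or blocked sets of small VC dimension, give polynomial rates, and the VC exponent is optimal.}

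\begin{proof}
\underline{Part (a)}. Let $K=|\mathcal B_i|$ and $L=\lfloor(d-1)/K\rfloor$, so that $L+1\ge d/K$. If $L=0$, use no pools. The bound is then trivial.

Otherwise, the plan has one pool of size $L$ for each guess $G\in\mathcal B_i$. Let $P$ be the pool whose guess is the realized blocked set $B$. The available states in $P\setminus B$ are those of $P\cap U$. Select this zone if $P\cap U\ne\varnothing$, and the fallback otherwise. In both cases $r_i\le t(P)$. Lemma~\ref{lem:sample} gives $\E[r_i]\le m/(L+1)\le Km/d$.

\medskip
\underline{Part (b)}. We use the following bound of \citet{Haussler}. If a family of subsets of an $m$-element set has VC dimension at most $v$, and any two distinct members differ in more than $\eta m$ points, where $0<\eta\le1$, then it has at most $e(v+1)(2e/\eta)^v$ members.

Put $\kappa=e(v+1)(16e)^v$ and $L_j=2^j$. Let $\mathcal G_j$ be a maximal subfamily of $\mathcal B_i$ whose members differ pairwise in more than $m/(8L_j)$ points. Then $|\mathcal G_j|\le\kappa L_j^v$. By maximality, every member of $\mathcal B_i$ differs from some member of $\mathcal G_j$ in at most $m/(8L_j)$ points.

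Note that $(4\kappa)^{1/(v+1)}\le64$. If $d<4\kappa$, use no pools. The claimed bound is then trivial for $C\ge64$. Otherwise let $J$ be the largest integer with $4\kappa L_J^{v+1}\le d$. For each $j\in\{0,\dots,J\}$ and each $G\in\mathcal G_j$, the plan has one pool of size $L_j$ with guess $G$. The total size is at most $2\kappa L_J^{v+1}\le d/2$.

Given $B$, fix for each $j$ a nearest guess $G_j\in\mathcal G_j$, and let $P_j$ be its pool. Examine $j=J,J-1,\dots,0$ in turn, and stop at the first $j$ for which $P_j$ is disjoint from the symmetric difference $B\triangle G_j$. Then $P_j\setminus G_j=P_j\setminus B$. Select this zone if it meets $U$, and the fallback otherwise. Either way, $r_i\le t(P_j)$. If the search never stops, select the fallback.

Condition on the pools examined before $P_j$. They contain fewer than $2L_J$ states, and $P_j$ is a uniform sample from the remaining states, of which there are at least $m/2$. It meets $B\triangle G_j$ with probability at most
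\[
L_j\cdot\frac{m/(8L_j)}{m/2}=\frac14.
\]
Level $j$ is therefore reached with probability at most $4^{-(J-j)}$. Since $L_J^2\le m$, Lemma~\ref{lem:sample} bounds the conditional expectation of $t(P_j)$ by $2L_J+m/L_j\le3m/L_j$. Hence
\[
\E[r_i]\le\sum_{j=0}^J4^{-(J-j)}\frac{3m}{L_j}+4^{-(J+1)}m\le\frac{7m}{L_J}.
\]
The choice of $J$ gives $2L_J>(d/4\kappa)^{1/(v+1)}\ge d^{1/(v+1)}/64$. The bound follows with $C=896$.

\medskip
\underline{Part (c)}. Let $w$ be large. The states are $S_0=\{(0,y):1\le y\le w\}$ and $S_j=\{(j,x):1\le x\le2w\}$ for $j=1,\dots,v$, so $m=(2v+1)w$. There are $v$ seniors, followed by one junior. Each officer has her own type, and all capacities are $v+2$, so no state is ever full.

Zero caps confine the seniors to $S_0$ and exclude the junior from $S_0$. For each senior $j$ and all $1\le x<y\le w$, a cap of one applies to senior $j$ and the junior on the set $\{(0,y),(j,x)\}$. Thus, when senior $j$ is at $(0,y_j)$, the junior is blocked in $S_j$ from exactly the states $(j,x)$ with $x<y_j$.

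A senior can always take $(0,1)$ and the junior can always take $(1,2w)$, so the market is solvent. All margins are at least $w$. Each senior has only one possible blocked set. The junior's blocked sets all contain $S_0$ and are nested within each $S_j$, so their VC dimension is at most $v$.

Suppose that a randomized valid mechanism has $\E[r_i]\le\rho$ for all officers and profiles. Let
\[
K=\bigl\lceil(2^{v+2}m)^{1/(v+1)}\bigr\rceil,\qquad g=\lfloor w/K\rfloor,\qquad
I_h=\{hg+1,\dots,(h+1)g\}.
\]
Draw $\theta$ uniformly from $\{0,\dots,K-1\}^v$. Senior $j$ ranks $\{0\}\times I_{\theta_j}$ first, and her other comparisons follow a fixed order. By Proposition~\ref{prop:zones}, the junior's menu is a zone $z$ of a partition determined by the draw of the mechanism. The zone depends on that draw and on $\theta$, but not on the junior's preference. We may therefore test it against several preferences.

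Call an outcome \emph{regular} if $y_j\in I_{\theta_j}$ for every senior $j$. A senior outside her interval has at least $g$ hidden claims. Whatever preference we give the junior as a function of $\theta$, the outcome is irregular with probability at most $v\rho/g$. We now bound the probabilities of three kinds of event.
\begin{enumerate}[(i)]
\item \emph{The zone $z$ contains some $(j,x)$ with $x\le\theta_jg$.} Let the junior rank all such states first. In this event she receives one of them, so the outcome is irregular. The probability is at most $v\rho/g$.
\item \emph{For a given $j$, the zone $z$ misses $\{j\}\times I_{\theta_j+1}$.} Let her rank this set first. It is admissible at every regular outcome, so either the outcome is irregular or she has at least $g$ hidden claims. The probability is at most $(v+1)\rho/g$.
\item \emph{The zone $z$ has fewer than $K/2$ states.} The $K$ sets $\{(1,w+x):x\in I_h\}$, for $0\le h<K$, are disjoint and always admissible. In this event $z$ misses at least half of them. Let her rank one of these sets first, chosen uniformly and independently. She then has at least $g$ hidden claims with conditional probability at least $1/2$. The probability of the event is at most $2\rho/g$.
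\end{enumerate}
The union of these events has probability at most $(v^2+2v+2)\rho/g$.

If none of them occurs, then $|z|\ge K/2$ and, for each $j$, the smallest $x$ with $(j,x)\in z$ satisfies $\theta_jg<x\le(\theta_j+2)g$. A given zone meets this condition for at most $2^v$ values of $\theta$. A given partition has at most $2m/K$ zones of size at least $K/2$. For every draw of the mechanism, the probability that none of the events occurs is therefore at most
\[
\frac{2^{v+1}m}{K^{v+1}}\le\frac12.
\]
It follows that $\rho\ge g/(2(v^2+2v+2))$. For large $w$, this is at least $c_v\,m^{1-1/(v+1)}$ with $c_v>0$ depending only on $v$.
\end{proof}

\end{document}
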